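\documentclass[12pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\X}{\mathbf X}
\newcommand{\1}{\mathbf 1}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\br}{br}

\title[Weakly vertex-reinforced jump process]{Weakly vertex-reinforced jump process\\ on non-amenable graphs and on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

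\begin{abstract}
We consider the vertex-reinforced jump process with an arbitrary non-decreasing reinforcement function $w$ whose reciprocal is not integrable. This is the regime left open by the localisation theorem of Collevecchio and Nguyen. On every non-amenable graph with bounded degree, we prove transience for all initial local times outside a set of finite Lebesgue measure. On trees, we find for each $w$ the order of growth that separates recurrence from transience. A second integral test appears: the critical growth is exponential if and only if $1/w^3$ is integrable. For $w(t)=t^\alpha$ on a regular tree, the process is always transient if $0<\alpha\le1/3$, and it has both phases if $1/3<\alpha<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the model and the main results}
Throughout, $\Gcal=(V,E)$ is an infinite connected simple graph whose degrees are at most $d$. We fix a root $o$ and write $|x|$ for the graph distance from $o$ to $x$. Given $\ell>0$ and $w:(0,\infty)\to(0,\infty)$, the \textbf{vertex-reinforced jump process} VRJP$(\ell,w)$ is the c\`adl\`ag process $\X=(X_t)_{t\ge0}$ that starts at $o$ and jumps to each neighbour $y$ of its position at rate $w(L(y,t))$, where
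$$L(y,t):=\ell+\int_0^t\1_{\{X_r=y\}}\rmd r$$
is the \textbf{local time} at $y$. Its \textbf{range} at time $t$ is $\Rcal_t:=\{X_r:r\le t\}$.

Collevecchio and Nguyen \cite[Theorem 1.2(a)]{CN} proved that the range is a.s.\ finite if $w$ is non-decreasing and $1/w$ is integrable at infinity. We treat all the other non-decreasing functions, with no regularity assumption.

\begin{assumption}\label{assump}
The function $w$ is non-decreasing and $\int_1^\infty\rmd u/w(u)=\infty$.
\end{assumption}

A trajectory is \textbf{recurrent} if $L(x,\infty)=\infty$ for all $x$, and \textbf{transient} if $|X_t|\to\infty$. Under Assumption \ref{assump}, one of the two occurs a.s.\ (Proposition \ref{prop:dich}).

Let $\Ecal(f):=\sum_{\{x,y\}\in E}(f(x)-f(y))^2$. The graph is \textbf{non-amenable} if
$$\lambda:=\inf\Big\{\Ecal(f):\ \sum_{x\in V}f(x)^2=1\Big\}>0 .$$

\begin{theorem}\label{thm:na}
Let $\Gcal$ be non-amenable. There is a constant $K=K(d,\lambda)$ such that, if Assumption \ref{assump} holds and
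\begin{equation}\label{weak}
w\Big(\ell+\frac K{w(\ell)}\Big)\le\Big(1+\frac1K\Big)w(\ell),
\end{equation}
then VRJP$(\ell,w)$ is a.s.\ transient, and a.s.
\begin{equation}\label{speed}
\liminf_{t\to\infty}\frac{|X_t|}{\#\Rcal_t}\ge\frac{\lambda}{32\,d\log d}.
\end{equation}
Condition \eqref{weak} holds for all $\ell$ outside a set of finite Lebesgue measure. It holds for all large $\ell$ if $w$ is regularly varying.
\end{theorem}

Together with \cite{CN}, this gives an exact criterion. On a non-amenable graph, a non-decreasing $w$ admits a transient phase if and only if $1/w$ is not integrable at infinity.

On trees we can treat every $\ell$. Under Assumption \ref{assump}, the function
$$\Phi(u):=w(\ell)^2\int_\ell^u\frac{\rmd r}{w(r)}$$
is an increasing bijection from $[\ell,\infty)$ to $[0,\infty)$. For $s\ge0$, set
\begin{equation}\label{def.Lambda}
a(s):=\frac{w(\Phi^{-1}(s))}{w(\ell)},\qquad v(s):=1+\int_0^s\frac{\rmd r}{a(r)^2},\qquad \Lambda(s):=\int_0^s\frac{\rmd r}{v(r)}.
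\end{equation}
A \textbf{cut-set} $\Pi$ of a tree $\Gcal$ is a set of vertices that meets every infinite simple path from $o$. Define
$$\br(\Gcal):=\sup\Big\{b\ge1:\inf_\Pi\sum_{x\in\Pi}b^{-|x|}>0\Big\},\qquad
\beta(\Gcal):=\sup\Big\{\kappa\ge0:\inf_\Pi\sum_{x\in\Pi}e^{-\kappa\Lambda(|x|)}>0\Big\}.$$
The first quantity is the branching number of Lyons \cite{Lyons}. The second is its analogue on the scale $\Lambda$.

\begin{theorem}\label{thm:tree}
Let Assumption \ref{assump} hold, and suppose that $w$ is not constant on $[\ell,\infty)$. There are constants $0<c_1\le c_2<\infty$ and $b_c\in[1,\infty)$, depending only on $\ell$ and $w$, such that the following holds for VRJP$(\ell,w)$ on every infinite tree $\Gcal$ with bounded degree.
\begin{itemize}
\item[(a)] The process is either a.s.\ recurrent or a.s.\ transient.
\item[(b)] It is recurrent if $\beta(\Gcal)<c_1$, and transient if $\beta(\Gcal)>c_2$.
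\item[(c)] It is recurrent if $\br(\Gcal)<b_c$, and transient if $\br(\Gcal)>b_c$.
\item[(d)] We have $b_c>1$ if and only if $\int_1^\infty\rmd u/w(u)^3<\infty$.
\end{itemize}
\end{theorem}

For spherically symmetric trees, part (b) says that the critical size of generation $n$ is $e^{\Theta(\Lambda(n))}$. Here are some examples.
$$\begin{array}{c|c|c|c|c|c}
w(t)&\text{bounded}&\log(e+t)&t^\alpha,\ 0<\alpha<\frac13&t^{1/3}&t^\alpha,\ \frac13<\alpha\le1\\[2pt]\hline
\text{order of }\Lambda(n)&\log n&(\log n)^3&n^{2\alpha/(1-\alpha)}&n/\log n&n
\end{array}$$
By (c) and (d), non-amenability cannot be replaced in Theorem \ref{thm:na} by transience of the simple random walk, since that walk is transient on many trees with $\br(\Gcal)=1$.

\begin{corollary}\label{cor:power}
Let $\Gcal$ be the regular tree of degree $d\ge3$, and let $w(t)=t^\alpha$.
\begin{itemize}
\item[(a)] If $0<\alpha\le1/3$, the process is a.s.\ transient for every $\ell>0$.
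\item[(b)] If $1/3<\alpha<1$, it is a.s.\ recurrent for small $\ell$ and a.s.\ transient for large $\ell$.
\end{itemize}
\end{corollary}

The cases $\alpha=1$ and $\alpha>1$ are covered by \cite{DV2004,BS} and by \cite{CN}, respectively.

Our results do not decide recurrence or transience on Euclidean lattices of dimension two or more. We also do not treat the case $\br(\Gcal)=b_c>1$, or prove that the transition in Corollary \ref{cor:power}(b) is unique.

\subsection{Literature review}
The study of the linear VRJP began with Davis and Volkov \cite{DV2002,DV2004}. Basdevant and Singh \cite{BS} found the exact recurrence criterion on Galton--Watson trees, which Theorem \ref{thm:tree}(c) extends to non-linear $w$. Sabot and Tarr\`es \cite{ST} showed that the linear process is a time change of a mixture of Markov processes. Angel, Crawford and Kozma \cite{ACK} used such a representation to prove the linear case of the transience statement in Theorem \ref{thm:na}.

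This representation is not available for non-linear $w$. Raimond and Nguyen \cite{RN} studied super-linear powers on complete graphs. Collevecchio, Nguyen and Volkov \cite{CNV} worked on $\Z$, where they proved localisation in the strong regime and recurrence in the weak one. The strong regime on graphs with bounded degree is the subject of \cite{CN}. We know of no earlier transience result for the VRJP with a non-linear increasing $w$.

The closest results without exchangeability concern the once-reinforced random walk. It is transient on regular trees for every value of the parameter \cite{DKL}, and its critical trees grow polynomially \cite{CKS}. For small reinforcement, it is transient on non-amenable graphs \cite{CT} and on lattices of high dimension \cite{EK}. In those two results the weights stay close to each other for ever. In Theorem \ref{thm:na} the rates may become arbitrarily large, and the process builds arbitrarily deep traps. Our way of bounding the volume of these traps is related in spirit to the capacity estimate of Elboim and Kozma \cite{EK}.

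On trees we borrow three tools. The first is the description of local times as a branching Markov chain \cite{DV2004,BS}. The second is the martingale decomposition of a difference of local times \cite{CNV,CN}. The third is the second moment method with flows, due to Lyons \cite{Lyons,LP}. Branching numbers on subexponential scales appear in \cite{CKS,AY}.

\subsection{Strategy of the proof and outline of the paper}
In Section \ref{sec:constr} we pass to the local times $S(x,t)=\Phi(L(x,t))$, in which the jump rates are symmetric.

Section \ref{sec:na} proves Theorem \ref{thm:na}. We call a vertex saturated once its local time, or that of a neighbour, is large. We use no information on the motion inside the saturated set. A pathwise energy inequality, combined with the spectral gap, shows that few vertices are saturated. For every finite set $T$ we then construct a superharmonic function that is constant on the components of $T$. It gives a supermartingale that is insensitive to the motion inside $T$. A mixture of these supermartingales over $T$ forces the process to escape.

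Section \ref{sec:two} studies the process on one edge. When the local time of the parent is $s$, that of the child is $s$ plus a bounded negative drift plus a fluctuation of variance about $v(s)$. The function $v$ is bounded exactly when $1/w^3$ is integrable, which explains the second integral test. Section \ref{sec:trees} deduces Theorem \ref{thm:tree} and Corollary \ref{cor:power}. The Appendix collects standard facts.

\section{Construction and intrinsic local times}\label{sec:constr}

We use the construction of \cite[Section 2]{CN}. Each directed edge $(x,y)$ carries an independent Poisson process of rate one. A jump from $x$ to $y$ occurs whenever the clock $\int_0^tw(L(y,r))\,L(x,\mathrm dr)$ reaches one of its points. The process does not explode \cite[Proposition 2.2]{CN}. Assumption \ref{assump} is in force from now on.

The \textbf{intrinsic local time} is $S(x,t):=\Phi(L(x,t))$. The number of jumps from $x$ to a neighbour $y$ has compensator
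\begin{equation}\label{rates}
\int_0^tc_{xy}(r)\,S(x,\mathrm dr),\qquad\text{where}\quad c_{xy}(r):=a(S(x,r))\,a(S(y,r)).
\end{equation}
The function $a$ is finite and non-decreasing, with $a(0)=1$. Hence $v$ and $\Lambda$ are concave and non-decreasing, and $1\le v(s)\le1+s$. Moreover,
\begin{equation}\label{vinfty}
v(\infty)=1+w(\ell)^4\int_\ell^\infty\frac{\rmd u}{w(u)^3}.
\end{equation}

\begin{proposition}\label{prop:dich}
Almost surely the trajectory is recurrent or transient. In particular, its range is infinite. On a finite connected graph with at least one edge, all local times tend to infinity a.s.
\end{proposition}

\begin{proof}
Fix $y\in V$. Let $\Sigma_t:=\sum_{z\sim y}w(L(z,t))$ and $\bar L_t:=\sum_{z\sim y}L(z,t)$. Let $P_t$ be the sum of $1/\Sigma_r$ over the times $r\le t$ of arrival at $y$. Let $Q_t$ be the same sum over the times of departure from $y$. Since $\Sigma$ is constant during a stay at $y$, we have $|P_t-Q_t|\le1/w(\ell)$.

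The compensator of $Q$ is $L(y,t)-\ell$. As $\Sigma\le d\,w(\bar L)$, the compensator of $P$ is
$$\int_0^t\frac{w(L(y,r))}{\Sigma_r}\rmd\bar L_r\ge\frac{w(\ell)}d\int_{\bar L_0}^{\bar L_t}\frac{\rmd u}{w(u)} .$$
By Lemma \ref{lem:mart}(b), $L(y,\infty)=\infty$ a.s.\ on the event that some neighbour of $y$ has infinite local time. So the local times are either all infinite or all finite.

The second case is impossible on a finite graph. On an infinite graph, in that case the number of arrivals at each vertex has a finite compensator. Each vertex is then visited finitely often and for a finite time, so $|X_t|\to\infty$.
\end{proof}

\section{Transience on non-amenable graphs}\label{sec:na}

Let $m\ge1$ be a constant that will be chosen in terms of $d$ and $\lambda$. Set
$$\bar m:=(d+1)m,\qquad\eps:=\min\Big\{\frac1m,\frac\lambda{4d}\Big\},\qquad K:=\max\Big\{2\bar m,\frac3\eps\Big\},$$
and assume \eqref{weak}. Then $\Phi(\ell+K/w(\ell))\ge K/2\ge\bar m$, so $a(\bar m)\le1+1/K$. Therefore
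\begin{equation}\label{tame}
1\le c_{xy}(t)\le1+\eps\le2\qquad\text{whenever }S(x,t)\le\bar m\text{ and }S(y,t)\le\bar m .
\end{equation}

\subsection{Few vertices are saturated}
The set of \textbf{saturated} vertices is
$$A_t:=\{x:\ S(x,t)\ge m,\text{ or }S(y,t)\ge\bar m\text{ for some }y\sim x\}.$$
It is finite, predictable and increasing in $t$. An edge is \textbf{open} at time $t$ if at least one of its endpoints is not in $A_t$. Both endpoints of an open edge have intrinsic local time less than $\bar m$, so \eqref{tame} applies to it. Define
$$\theta_t:=\sum_{x\in V}\int_0^t\1_{\{x\notin A_r\}}S(x,\mathrm dr),\qquad U_t:=\theta_t+\bar m\,\#A_t .$$

\begin{proposition}\label{prop:energy}
Almost surely $U_t\to\infty$ and, for all large $t$,
$$\#\Rcal_t\le4d\,U_t\qquad\text{and}\qquad\bar m\,\#A_t\le\eta\,U_t,\qquad\text{where }\eta:=\frac{2(d+1)(d+2)}{\lambda m}.$$
\end{proposition}

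\begin{proof}
\textbf{Step 1: the range.} A saturated vertex $x$ has an open edge only while $S(x,\cdot)<\bar m$. Hence
\begin{equation}\label{exposure}
\sum_{x\in V}\sum_{y\sim x}\int_0^t\1_{\{\{x,y\}\text{ is open at time }r\}}S(x,\mathrm dr)\le d\,U_t .
\end{equation}
So the number $O_t$ of jumps across open edges has compensator at most $2dU_t$. A vertex that is first entered through an edge that is not open must be saturated. Thus
$$\#\Rcal_t\le1+O_t+\#A_t .$$
The range is a.s.\ infinite, so Lemma \ref{lem:mart}(b) gives $U_\infty=\infty$. By Lemma \ref{lem:mart}(a), $O_t\le2dU_t+o(U_t)$. The first bound follows.

\textbf{Step 2: a martingale.} Let $f_t(x):=m$ for $x\in A_t$, and $f_t(x):=S(x,t)$ otherwise. Then $f_t(x)\in[0,m]$ is non-decreasing in $t$. It is continuous in $t$, except that it jumps to $m$ when a neighbour of $x$ reaches the level $\bar m$. At such a time the process is at that neighbour, and not at $x$. Hence
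$$0\le f_t(X_t)=\theta_t-\sum_{x\in V}\sum_{y\sim x}\int_0^tc_{xy}(r)\big(f_r(x)-f_r(y)\big)S(x,\mathrm dr)+N_t ,$$
where $N$ is the compensated sum of the increments of $f$ along the jumps of $\X$.

Only open edges contribute to $N$ and to the double sum. By \eqref{tame} and \eqref{exposure}, we get $\langle N\rangle_t\le2m^2dU_t$ and
\begin{equation}\label{I.upper}
I_t:=\sum_{x\in V}\sum_{y\sim x}\int_0^t\big(f_r(x)-f_r(y)\big)S(x,\mathrm dr)\le\theta_t+\eps md\,U_t+N_t\le(d+1)U_t+o(U_t).
\end{equation}

\textbf{Step 3: the energy inequality.} We claim that, along every trajectory,
\begin{equation}\label{I.lower}
\tfrac12\Ecal(f_t)\le I_t .
\end{equation}
Both sides vanish at time $0$. While the process is at an unsaturated vertex $x$, only $f(x)$ changes, and $\mathrm df(x)=\mathrm dS(x,\cdot)$. So the two sides have the same increments.

While the process is at a saturated vertex $x$, each term $\int(m-f_r(y))S(x,\mathrm dr)$ of $I$ is non-decreasing. During such a stay $f$ is constant, except at the moment when $S(x,\cdot)$ reaches $\bar m$. At that moment we raise the values at the unsaturated neighbours of $x$, one at a time.

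Suppose that $f(y)$ is raised from $u$ to $m$. For $z\in[0,m]$ we have
$$\tfrac12(m-z)^2-\tfrac12(u-z)^2\le m(m-u).$$
So $\frac12\Ecal(f)$ increases by at most $dm(m-u)$. On the other hand, $f(y)\le u$ during the whole period in which $S(x,\cdot)$ went from $m$ to $\bar m$. The term of $I$ indexed by $(x,y)$ has therefore gained at least
$$(\bar m-m)(m-u)=dm(m-u)$$
while $x$ was saturated. Each ordered pair $(x,y)$ is used at most once in this way, so \eqref{I.lower} holds.

Finally, $\Ecal(f_t)\ge\lambda\sum_xf_t(x)^2\ge\lambda m^2\#A_t$. With \eqref{I.upper} and \eqref{I.lower}, this gives $\frac\lambda2m^2\#A_t\le(d+2)U_t$ for large $t$, which is the second bound.
\end{proof}

\subsection{Superharmonic functions and escape}
Let $T\subset V$ be finite. The \textbf{cells} of $T$ are its connected components and the singletons outside $T$. For a cell $C$, let $\partial C$ be the set of pairs $(x,y)$ with $x\in C$, $y\notin C$ and $x\sim y$.

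\begin{lemma}\label{lem:h}
There is a function $h=h_T:V\to(0,\infty)$, constant on each cell, such that for every cell $C$,
\begin{equation}\label{super}
\sum_{(x,y)\in\partial C}\Big(\frac{h(y)}{h(x)}-1\Big)\le-\frac\lambda2 .
\end{equation}
In particular, $\sum_{(x,y)\in\partial C}h(y)/h(x)\le d\,\#C$.
\end{lemma}

\begin{proof}
Consider the closed subspace of square-summable functions that are constant on cells. On this subspace, the quadratic form $\Ecal(g)-\frac\lambda2\|g\|_2^2$ is bounded and coercive. So the functional $\Ecal(g)-\frac\lambda2\|g\|_2^2-2g(o)$ has a unique minimiser $h$. Replacing $g$ by $|g|$ does not increase the functional, and thus $h\ge0$.

Write $h(C)$ for the value of $h$ on a cell $C$. Varying $h$ in the direction $\1_C$ gives
$$\sum_{(x,y)\in\partial C}\big(h(x)-h(y)\big)=\frac\lambda2\,\#C\,h(C)+\1_{\{o\in C\}} .$$
If $h(C)=0$, then $o\notin C$ and $h$ vanishes on all neighbouring cells. By connectedness this is impossible. Dividing by $h(C)$ gives \eqref{super}.
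\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:na}]
For finite $T$, with $h=h_T$, the process
$$H^T_t:=\frac{h(X_t)}{h(o)}\exp\Big\{-\sum_{x\in V}\sum_{y\sim x}\int_0^tc_{xy}(r)\Big(\frac{h(y)}{h(x)}-1\Big)S(x,\mathrm dr)\Big\}$$
is a positive local martingale started at $1$, by \eqref{rates}.

Set $p:=\lambda/(320d)$. Since $\lambda\le d$, we have $p\le1/2$. Let $\pi$ be the law of the following random finite set. Choose $n\ge1$ with probability $1/(n(n+1))$, and keep each vertex $x$ with $|x|\le n$ independently with probability $p$. The maximal inequality, applied to finite partial sums, shows that
\begin{equation}\label{mixture}
\sup_{t\ge0}H_t<\infty\quad\text{a.s.},\qquad\text{where }H_t:=\sum_T\pi(T)H^T_t .
\end{equation}

We now bound $H_t$ from below, trajectory by trajectory. Fix $t$ large enough for Proposition \ref{prop:energy}, and write $A=A_t$ and $U=U_t$. Let $W$ be the union of $\Rcal_t$, a geodesic from $o$ to $X_t$, the set $A$, and the neighbours of $A$. This set is connected and contains $o$. Also,
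$$\#W\le2\#\Rcal_t+(d+1)\#A\le10d\,U .$$
Taking $n=\#W$ in the definition of $\pi$, we obtain
\begin{equation}\label{prior}
\log\pi\{T:T\cap W=A\}\ge-\#A\log\frac1p-\frac\lambda{16}U-O(\log U).
\end{equation}

Take $T$ with $T\cap W=A$. Every component of $A$ is then a cell, and so is $\{x\}$ for every $x\in W\setminus A$. We estimate three contributions to $\log H^T_t$.

\emph{Visited vertices outside $A$.} All edges at such a vertex $x$ are open up to time $t$. By \eqref{tame} and Lemma \ref{lem:h},
$$\sum_{y\sim x}c_{xy}\Big(\frac{h(y)}{h(x)}-1\Big)\le-\frac\lambda2+\eps d\le-\frac\lambda4 .$$
Each vertex contributes at most $m$ to $\theta_t$. Hence $\sum_{x\notin A}S(x,t)\ge\theta_t-m\#A\ge U-2\bar m\#A$.

\emph{Vertices of $A$.} An edge inside $A$ contributes nothing, however large its rate, because $h$ takes the same value at its two ends. An edge from $x\in A$ to $y\notin A$ is open up to time $t$, so $c_{xy}\le2$ and $S(x,t)\le\bar m$. By Lemma \ref{lem:h}, these edges contribute at most $2d\bar m\#A$ to the double sum in $H^T_t$.

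\emph{The prefactor.} Follow the geodesic from $X_t$ to $o$, and erase the loops in the sequence of cells that it meets. By Lemma \ref{lem:h}, leaving a cell $C$ multiplies $h$ by at most $d\,\#C$. Hence $h(o)\le h(X_t)\,d^{|X_t|}e^{\#A}$.

Combining these three estimates with \eqref{prior} gives
$$\log H_t\ge-|X_t|\log d+\frac{3\lambda}{16}U-\Big(1+\frac\lambda2+2d+\log\frac1p\Big)\bar m\,\#A-O(\log U).$$
Choose $m$ so large that $(1+\frac\lambda2+2d+\log\frac1p)\,\eta\le\lambda/16$. Then \eqref{mixture} and Proposition \ref{prop:energy} imply that a.s.
$$\liminf_{t\to\infty}\frac{|X_t|}{U_t}\ge\frac{\lambda}{8\log d}.$$
Since $U_t\to\infty$ and $\#\Rcal_t\le4dU_t$, this proves transience and \eqref{speed}. The assertions about \eqref{weak} are Lemma \ref{lem:borel}.
\end{proof}

\section{Preliminary results for the process on one edge}\label{sec:two}

From now on we assume that $w$ is not constant on $[\ell,\infty)$. In this section the graph is a single edge $\{1,2\}$, and the process starts at $1$. Let $S_1,S_2$ be the intrinsic local times, and use $r=S_1+S_2$ as the time parameter. By \eqref{rates}, the process then changes vertex at rate $c_r=a(S_1)a(S_2)\ge1$, which is non-decreasing in $r$.

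The pair $(S_1,S_2)$ traces a staircase in the quadrant. Both coordinates tend to infinity, by Proposition \ref{prop:dich}. Let $F(s)$ be the largest ordinate of a point of the staircase with abscissa at most $s$. The random function $F$ is finite and non-decreasing. For fixed $s\ge0$, there is a.s.\ no vertical segment at abscissa $s$. So $F(0)=0$ and $F(s)=S_2(T_s)$, where $T_s$ is the time at which $S_1$ reaches $s$. By looking at the first jump and the first stay at $2$, we see that
\begin{equation}\label{irred}
\P(F(s)=0)=e^{-\int_0^sa(u)\rmd u}\qquad\text{and}\qquad\P(F(s)\ge s')>0\quad\text{for all }s,s'>0 .
\end{equation}

Let $D:=S_2-S_1$. Let $B_r$ be the sum of $1/c$ over the jumps from $1$ to $2$ up to time $r$, minus the same sum over the jumps from $2$ to $1$. The compensator of $B$ is $-D$. Therefore
\begin{equation}\label{decomp}
D=M-B,\qquad\langle M\rangle_r=\int_0^r\frac{\rmd u}{c_u},
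\end{equation}
where $M$ is a local martingale whose jumps have size $1/c\le1$. The process $B$ is an alternating sum of non-increasing terms. So $0\le B\le1$, and $|B_r-B_{r_0}|\le1/c_{r_0}$ for $r\ge r_0$. With $M(s):=M_{T_s}$ and $B(s):=B_{T_s}$, we have
$$F(s)=s+M(s)-B(s).$$

\begin{lemma}\label{lem:step}
There are universal constants $C_0$ and $v_0$ such that the following holds for $s>0$.
\begin{itemize}
\item[(a)] $\E\exp\big\{|M(s)|/(16\sqrt{v(s)})\big\}\le C_0$ and $\E M(s)=0$.
\item[(b)] $\E M(s)^2\ge v(s)$ if $v(s)\ge v_0$.
\item[(c)] $\E B(s)\ge\E B(1)>0$ if $s\ge1$.
\item[(d)] For every $v_1\ge2$, we have $\inf\{\P(F(s)\ge s+1):s\ge1,\ v(s)\le v_1\}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=v(s)$, and set $a=1$ on the negative half-line. Let $D^*_r$ and $M^*_r$ be the running suprema of $|D|$ and $|M|$. For $u\le r$, both $S_1(u)$ and $S_2(u)$ lie between $(u-D^*_r)/2$ and $(u+D^*_r)/2$. Also $r=2S_1(r)+D_r$. Hence, for $r\le T_s$,
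\begin{equation}\label{br.up}
\langle M\rangle_r\le\int_0^{2s+D^*_r}a\Big(\frac{u-D^*_r}2\Big)^{-2}\rmd u=2(v-1)+D^*_r .
\end{equation}
In the same way, with $D^*=D^*_{T_s}$,
\begin{equation}\label{br.low}
\langle M\rangle_{T_s}\ge\int_0^{(2s-D^*)^+}a\Big(\frac{u+D^*}2\Big)^{-2}\rmd u\ge2(v-1)-D^* .
\end{equation}

(a) Up to and including the first time at which $|M|\ge y$, we have $D^*_r\le y+1$, since $D$ is continuous. So $\langle M\rangle_r\le2v+y$ on this interval, as long as $r\le T_s$. Lemma \ref{lem:mart}(c) gives
$$\P(M^*_{T_s}\ge y)\le2\exp\Big\{-\frac{y^2}{4v+4y}\Big\}.$$
As $v\ge1$, it follows that $\P(M^*_{T_s}\ge z\sqrt v)\le2e^{-z/8}$ for $z\ge1$. This proves the exponential moment bound. It also shows that $M$ stopped at $T_s$ is a martingale bounded in $L^2$.

(b) By \eqref{br.low} and the tail bound, $\E M(s)^2=\E\langle M\rangle_{T_s}\ge2v-C\sqrt v$ for a universal $C$.

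(c) The variable $B(s)$ is the sum of the decrements of $1/c$ during the stays at $2$ before time $T_s$. So it is non-decreasing in $s$. Since $a$ is not constant, the first decrement is positive and occurs before $T_1$ with positive probability.

(d) Fix $u\ge6$ with $8(v_1+u)/u^2\le1/2$. Consider the event that the first jump occurs before time $1$ and the first stay at $2$ lasts longer than $u$. Its probability is positive and does not depend on $s$. On this event, let $r_0<T_s$ be the time at which $S_2=u$. Then $D_{r_0}\ge u-1$ and $D^*_{r_0}\le u$.

Stop $M-M_{r_0}$ at $T_s$, or when its modulus reaches $u/2$. Until then $D^*_r\le2u$, so the bracket is at most $2v_1+2u$ by \eqref{br.up}. By Chebyshev's inequality, the modulus reaches $u/2$ with conditional probability at most $1/2$. If it does not, then $F(s)-s=D_{T_s}\ge u/2-2\ge1$.
\end{proof}

\section{Weakly reinforced VRJP on trees}\label{sec:trees}

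Throughout this section $\Gcal$ is a tree rooted at $o$.

\subsection{The branching Markov chain}
Let $e=\{x,y\}$ be an edge, where $x$ is the parent of $y$. Use the two Poisson processes of $e$ to build a VRJP on this edge alone, started at $x$. Let $F_e$ be the associated function from Section \ref{sec:two}. The functions $F_e$ are i.i.d.

The process $\X$ can pass between $x$ and $y$ only through $e$. So $(S(x,t),S(y,t))_{t\ge0}$ traces an initial part of the staircase of $e$. This is the restriction principle of \cite{DV2002,DV2004}.

For a vertex $z$ and $s>0$, define a field on the descendants of $z$ by $Z_z=s$ and $Z_y=F_{\{x,y\}}(Z_x)$. We say that $(z,s)$ \textbf{survives} if infinitely many of these values are positive. As $F_e(0)=0$, this means that the field is positive along an infinite ray. Along any ray the field is a Markov chain $(Z_n)_{n\ge0}$, which is absorbed at $0$ and is monotone in its initial value. We write $\P_s$ for its law when $Z_0=s$.

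\begin{proposition}\label{prop:bmc}
The process is a.s.\ transient if $(o,s)$ survives with positive probability for some integer $s\ge1$. Otherwise it is a.s.\ recurrent.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the event that $(z,s)$ survives for some vertex $z$ and some integer $s\ge1$.

Fix $(z,s)$. For each edge $\{x,y\}$ below $z$, the value $Z_x$ is independent of the staircase of that edge. So a.s.\ this staircase has no vertical segment at abscissa $Z_x$. By induction, if $S(z,t)=s$ at some time $t$, then $S(x,t)=Z_x$ for all descendants $x$ of $z$. Only finitely many of these values are positive. Hence a.s.\ the trajectory is not recurrent on $\mathcal A$, and it is transient by Proposition \ref{prop:dich}.

Conversely, on a transient trajectory $S(o,\infty)\le s$ for some integer $s$. By induction, $S(x,\infty)\le Z_x$ for all $x$, where $Z$ is the field of $(o,s)$. The range is infinite, so $(o,s)$ survives.

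Finally, if $(z,s)$ survives along a ray, then so does $(x,\lceil Z_x\rceil)$ for every $x$ on that ray. Thus $\mathcal A$ is a tail event for the family $(F_e)$, and it has probability $0$ or $1$.
\end{proof}

\begin{proposition}\label{prop:criteria}
Let $\varphi:\Z_+\to(0,\infty)$.
\begin{itemize}
\item[(a)] Suppose that $\inf_\Pi\sum_{x\in\Pi}\varphi(|x|)=0$. Suppose also that, for each integer $s\ge1$, there is $C_s$ with $\P_s(Z_n>0)\le C_s\varphi(n)$ for all $n$. Then the process is a.s.\ recurrent.
\item[(b)] Suppose that $\inf_\Pi\sum_{x\in\Pi}\varphi(|x|)>0$. Suppose also that there are integers $0=n_0<n_1<\cdots$, positive numbers $s_0=1,s_1,s_2,\dots$ and $p>0$ such that
$$p_j:=\P_{s_j}\big(Z_{n_{j+1}-n_j}\ge s_{j+1}\big)\ge p\quad\text{for all }j,\qquad\sum_{j\ge0}p^{-j}\varphi(n_j)<\infty .$$
Then the process is a.s.\ transient.
\end{itemize}
\end{proposition}

\begin{proof}
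Part (a) follows from Proposition \ref{prop:bmc} and a union bound over a cut-set.

For (b), we use the max-flow min-cut theorem \cite[Chapter 3]{LP}. It gives a function $\vartheta\ge0$ with $\vartheta(o)>0$ and $\vartheta(x)\le\varphi(|x|)$, such that $\vartheta(x)$ is the sum of $\vartheta$ over the children of $x$.

Call a vertex $x$ with $|x|=n_j$ \emph{good} if, for each $i<j$, the composition of the $F_e$ along its ancestral line between generations $n_i$ and $n_{i+1}$ maps $s_i$ to at least $s_{i+1}$. This has probability $\Psi_j:=p_0\cdots p_{j-1}$. By monotonicity, it implies $Z_x\ge s_j$ for the field of $(o,1)$.

Let $x,y$ be in generation $n_j$, and let $i$ be the largest index such that they have the same ancestor in generation $n_i$. If $i<j$, the blocks of $y$ from generation $n_{i+1}$ onwards use no edge of the line of $x$. In all cases, therefore,
$$\P(x\text{ and }y\text{ are good})\le\Psi_j^2\,p^{-i-1}.$$
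The variable $N_j:=\Psi_j^{-1}\sum_{|x|=n_j}\vartheta(x)\1_{\{x\text{ good}\}}$ has mean $\vartheta(o)$, and
$$\E N_j^2\le\sum_{i\le j}p^{-i-1}\sum_{|z|=n_i}\vartheta(z)^2\le\vartheta(o)\sum_{i\ge0}p^{-i-1}\varphi(n_i)<\infty .$$
So $\P(N_j>0)$ is bounded away from $0$, and $(o,1)$ survives with positive probability.
\end{proof}

\subsection{Survival along a ray}

\begin{lemma}\label{lem:upper}
There is $c_1>0$ such that, for each $s>0$, we have $\P_s(Z_n>0)\le C_se^{-c_1\Lambda(n)}$ for all $n$.
\end{lemma}

\begin{proof}
Let $\kappa:=\frac12\min\{\E B(1),\P(F(1)=0)\}\in(0,\frac12]$, and set
$$Y_n:=Z_n+\1_{\{Z_n>0\}}+\kappa n .$$
Given the past, with $Z_n=z>0$, the increment $\xi:=Y_{n+1}-Y_n$ has the law of
$$M(z)-B(z)-\1_{\{F(z)=0\}}+\kappa .$$
Its mean is at most $-\kappa$. For $z\ge1$ this follows from Lemma \ref{lem:step}(c). For $z<1$ it follows from $\P(F(z)=0)\ge\P(F(1)=0)$.

By concavity, $\Lambda(Y_{n+1})\le\Lambda(Y_n)+\xi/v(Y_n)$. Also $v(Y_n)\ge v(z)\ge1$. We apply Lemma \ref{lem:step}(a) and the inequality $e^x\le1+x+x^2e^{|x|}$. For $0<\theta\le1/32$, they show that the conditional expectation of $e^{\theta\xi/v(Y_n)}$ is at most
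$$1-\frac{\theta\kappa}{v(Y_n)}+\frac{C\theta^2v(z)}{v(Y_n)^2}\le1-\frac{\theta(\kappa-C\theta)}{v(Y_n)},$$
with $C$ universal. For small $\theta$, the sequence $e^{\theta\Lambda(Y_n)}\1_{\{Z_n>0\}}$ is therefore a supermartingale. Since $\Lambda(Y_n)\ge\Lambda(\kappa n)\ge\kappa\Lambda(n)$, the lemma holds with $c_1=\theta\kappa$.
\end{proof}

\begin{lemma}\label{lem:lower}
There are $\eta_0\in(0,1)$ and $p>0$ such that, with $k(s):=\lceil\eta_0v(s)\rceil$,
$$\P_s\big(Z_{k(s)}\ge s+k(s)\big)\ge p\qquad\text{for all }s\ge1 .$$
\end{lemma}

\begin{proof}
Write $v=v(s)$ and $k=k(s)$. Let $\eta_0\le1/16$ be a small universal constant, to be fixed below, and let $v_1:=\max\{2v_0,1/\eta_0\}$.

If $v<v_1$, then $k$ is bounded. The claim follows by applying Lemma \ref{lem:step}(d) at $s,s+1,\dots,s+k-1$ and using monotonicity.

Suppose that $v\ge v_1$. Then $k\le2\eta_0v\le4\eta_0s\le s/4$. Let $\zeta$ be the first $j$ with $|Z_j-s|>s/2$. For $j\le\zeta$, let $W_j$ be the sum of the martingale parts $M(\cdot)$ of the first $j$ steps, so that $|Z_j-s-W_j|\le j$. After time $\zeta$, continue $W$ with independent copies of $M(s)$.

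For $|z-s|\le s/2$, concavity gives $v/2\le v(z)\le2v$. By Lemma \ref{lem:step}(a) and (b), the increments of the martingale $W$ have conditional variance at least $v/2$ and conditional fourth moment at most $Cv^2$. Burkholder's inequality then gives
$$\E W_k^2\ge kv/2,\qquad\E W_k^4\le C(kv)^2 .$$
Since $W_k$ is centred, H\"older's inequality yields $\E W_k^+=\frac12\E|W_k|\ge c\sqrt{kv}$. By the Paley--Zygmund inequality, there is a universal $c_0>0$ such that
$$\P\big(W_k\ge c_0\sqrt{kv}\big)\ge c_0 .$$
On the other hand, Doob's inequality gives
$$\P(\zeta\le k)\le\P\Big(\max_{j\le k}|W_j|\ge\frac s4\Big)\le\frac{Ckv}{s^2}\le C'\eta_0 .$$
Choose $\eta_0$ with $C'\eta_0\le c_0/2$ and $8\eta_0\le c_0^2$. Then $c_0\sqrt{kv}\ge2k$. So with probability at least $c_0/2$ we have $Z_k\ge s+W_k-k\ge s+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Part (a) is Proposition \ref{prop:bmc}.

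(b) The recurrence statement follows from Lemma \ref{lem:upper} and Proposition \ref{prop:criteria}(a).

For transience, set $n_0=0$, $s_j:=1+n_j$ and $n_{j+1}:=n_j+k(s_j)$. Since $v$ is $1$-Lipschitz, we have $v(n_{j+1})\le v(s_j)+k(s_j)\le3v(s_j)$. Hence $\Lambda(n_{j+1})-\Lambda(n_j)\ge\eta_0/3$, and
\begin{equation}\label{blocks}
\Lambda(n_j)\ge\eta_0j/3 .
\end{equation}
Take $c_2\ge c_1$ with $e^{-c_2\eta_0/3}<p$, where $p$ is given by Lemma \ref{lem:lower}. If $\beta(\Gcal)>c_2$, then Proposition \ref{prop:criteria}(b) applies with $\varphi=e^{-c_2\Lambda}$.

(c) Let $q_n:=\P_1(Z_n\ge1)$. Monotonicity gives $q_{n+n'}\ge q_nq_{n'}$, and $q_1>0$ by \eqref{irred}. Hence
$$\varrho:=\lim_{n\to\infty}q_n^{1/n}=\sup_{n\ge1}q_n^{1/n}\in(0,1].$$
Set $b_c:=1/\varrho$.

If $\br(\Gcal)>b_c$, choose $b<\br(\Gcal)$ and $k$ with $q_kb^k>1$. Proposition \ref{prop:criteria}(b) then applies with $n_j=jk$, $s_j=1$, $p=q_k$ and $\varphi(n)=b^{-n}$.

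For recurrence, it is enough by Proposition \ref{prop:criteria}(a) to show that $\P_s(Z_n>0)\le C_s\varrho^n$ for $s\ge1$. By \eqref{irred}, we can choose $\delta\in(0,1)$ with $\P(F(\delta)>0)\le\varrho/2$. Monotonicity gives
$$\P(F(1)\ge s)\;\P_s(Z_j\ge\delta)\;\P(F(\delta)\ge1)\le q_{j+2}\le\varrho^{j+2}.$$
So $\P_s(Z_j\ge\delta)\le C'_s\varrho^j$. Decomposing according to the last $j\le n$ with $Z_j\ge\delta$, we get
$$\P_s(Z_n>0)\le C'_s\sum_{j=0}^n\varrho^j(\varrho/2)^{(n-j-1)^+}\le C_s\varrho^n .$$

(d) By \eqref{vinfty}, the integral is finite if and only if $v$ is bounded. If $v$ is bounded, then $\Lambda(n)\ge n/v(\infty)$, and Lemma \ref{lem:upper} gives $\varrho<1$. If $v$ is unbounded, then $\Lambda(n)=o(n)$. For the sequence used in part (b), \eqref{blocks} gives $j=o(n_j)$, while $q_{n_j}\ge p^j$. Hence $\varrho=1$.
\end{proof}

\subsection{Power weights with small initial local times}

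\begin{proposition}\label{prop:small}
If $w(t)=t^\alpha$ with $1/3<\alpha<1$, then $b_c\to\infty$ as $\ell\to0$.
\end{proposition}

\begin{proof}
Here $a(s)=(1+s/\delta)^\gamma$, where $\gamma=\alpha/(1-\alpha)>1/2$ and $\delta=\ell^{1+\alpha}/(1-\alpha)$. Measure the intrinsic local times in units of $\delta^\alpha$, and put $\eps:=\delta^{1-\alpha}$. We may assume that $\eps\le1/2$. In these units the process on one edge has rate
$$c=\eps^{-\gamma}(\eps+S_1)^\gamma(\eps+S_2)^\gamma\ \ge\ \max\big\{(S_1\vee S_2)^\gamma,\ \eps^{-\gamma}(S_1\wedge S_2)^{2\gamma}\big\}.$$
The decomposition \eqref{decomp} and the bound $|B_r-B_{r_0}|\le1/c_{r_0}$ remain valid.

Recall that $S_1(u)\wedge S_2(u)\ge(u-D^*_r)/2$ for $u\le r$. Splitting the integral in \eqref{decomp} at $u=D^*_r+2$, we find that for $r\ge r_0$,
\begin{equation}\label{br.small}
\langle M\rangle_r-\langle M\rangle_{r_0}\le\frac{D^*_r+2}{c_{r_0}}+\frac{2\eps^\gamma}{2\gamma-1}.
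\end{equation}

\textbf{Step 1: exponential moments.} Take $r_0=2k$ with $k\ge1$, so that $c_{r_0}\ge k^\gamma$. Until $|M-M_{r_0}|$ reaches $y$, we have $D^*_r\le2k+1+y$. By \eqref{br.small} and Lemma \ref{lem:mart}(c),
$$\P\big(D^*_\infty>2k+1+y\big)\le2\exp\Big\{-\frac{y^2}{C_k+4k^{-\gamma}y}\Big\},$$
where $C_k$ does not depend on $\eps$. Since $k$ is arbitrary, every exponential moment of $D^*_\infty$ is bounded uniformly in $\eps$.

\textbf{Step 2: the initial lag persists.} Let $J$ be the time of the first jump, so that $D_J=-J$. The rate before this jump is $(\eps+S_1)^\gamma$. Hence $\P(J\le u)\le u$ for $u\le1/2$.

Let $Y:=\sup_{r\ge J}D_r$, and let $r_0$ be the time at which $S_2$ reaches $\sqrt\eps$. On $[J,r_0]$ we have $D\le-J+\sqrt\eps$. Moreover, $c_{r_0}\ge\eps^{-\gamma/2}J^\gamma$, and both $1/J$ and $D^*_\infty$ are tight. So $1/c_{r_0}$ and the right-hand side of \eqref{br.small}, with $r=\infty$, tend to $0$ in probability as $\eps\to0$. The same then holds for $\sup_{r\ge r_0}|D_r-D_{r_0}|$. Thus $Y+J\to0$ in probability.

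\textbf{Step 3: conclusion.} Since $Y\le D^*_\infty$, Steps 1 and 2 give, for all $\theta>0$ and $u\le1/2$,
$$\limsup_{\eps\to0}\E e^{\theta Y}\le e^{-\theta u}+u .$$
On $\{F(s)>0\}$ we have $F(s)-s\le Y$. Hence $\E[e^{\theta F(s)};F(s)>0]\le e^{\theta s}\,\E e^{\theta Y}$ for every $s$. Iterating this inequality gives $\varrho\le\E e^{\theta Y}$. Taking $u$ small and then $\theta$ large shows that $\varrho\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
The tree is non-amenable and has branching number $d-1\ge2$. Part (a) follows from Theorem \ref{thm:tree}(c) and (d). In part (b), recurrence follows from Theorem \ref{thm:tree}(c) and Proposition \ref{prop:small}. Transience follows from Theorem \ref{thm:na}.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:mart}
Let $M$ be a locally square-integrable martingale with $M_0=0$.
\begin{itemize}
\item[(a)] Almost surely, $M$ converges on $\{\langle M\rangle_\infty<\infty\}$, and $M_t/\langle M\rangle_t\to0$ on $\{\langle M\rangle_\infty=\infty\}$.
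\item[(b)] Let $P$ be a non-decreasing pure jump process with bounded jumps and continuous compensator $\widetilde P$. Then $\{P_\infty<\infty\}=\{\widetilde P_\infty<\infty\}$ a.s.
\item[(c)] If the jumps of $M$ are bounded by $b$, then for $y,Q>0$,
$$\P\big(|M_t|\ge y\text{ and }\langle M\rangle_t\le Q\text{ for some }t\big)\le2\exp\Big\{-\frac{y^2}{2Q+2by}\Big\}.$$
\end{itemize}
\end{lemma}

For (a), see \cite[Chapter 2]{LS}. Part (b) follows from (a), because $\langle P-\widetilde P\rangle\le C\widetilde P$. Part (c) is the Bernstein--Freedman inequality; see \cite{DvZ}.

The next statement is a form of Borel's classical growth lemma.

\begin{lemma}\label{lem:borel}
Let $w$ be positive and non-decreasing, and let $K>0$. The set of $\ell>0$ for which \eqref{weak} fails has finite Lebesgue measure. It is bounded if $w$ is regularly varying.
\end{lemma}

\begin{proof}
Let $q:=1+1/K$. The intervals
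$$I_j:=\{\ell\ge1:q^j\le w(\ell)/w(1)<q^{j+1}\},\qquad j\ge0,$$
cover $[1,\infty)$. If \eqref{weak} fails at $\ell\in I_j$, then $\ell+K/w(\ell)\notin I_j$. So $\ell$ is within distance $Kq^{-j}/w(1)$ of the right endpoint of $I_j$. These distances are summable.

If $w$ is regularly varying, then $w(\ell+K/w(1))/w(\ell)\to1$ as $\ell\to\infty$. This gives the last assertion.
\end{proof}

\end{document}
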